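\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title[Expansions for the killed Euler scheme]
{Asymptotic expansions for the Euler scheme of diffusions killed at a smooth boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

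\begin{abstract}
We consider the Euler scheme with step $h$ for a multidimensional elliptic
diffusion, stopped when it is first observed outside a smooth, possibly moving,
domain. We derive expansions of all orders in powers of $\sqrt h$ for its
density, valid up to the boundary, and for the weak error. It follows that the
shifted scheme of Gobet and Menozzi, whose error was known to be $o(\sqrt h)$,
converges at the rate $h$, even in total variation.
\end{abstract}

\keywords{Euler scheme, exit time, overshoot, asymptotic expansion}
\subjclass{Primary 60H35; Secondary 60G40, 60J60, 65C30}
\maketitle

\section{Introduction}
Let $X$ be the diffusion in $\R^d$ given by
$$
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad X_0=x.
$$
Throughout the paper $b$, $\sigma$ and a potential $r$ belong to
$C_b^\infty(\R\times\R^d)$, and $a=\sigma\sigma^{\top}$ is uniformly elliptic. Put
$$
L=\frac12\sum_{i,j}a_{ij}\partial_i\partial_j+b\cdot\nabla-r,
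\qquad A_t=\exp\Big(-\int_0^tr(s,X_s)\,ds\Big).
$$
The domain at time $t$ is $D_t=\{y:\rho(t,y)>0\}$, where $\rho\in C_b^\infty$,
$\rho\le-1$ for large $|y|$, and
\begin{equation}\label{eq:norm}
|\sigma^{\top}\nabla\rho|=1\quad\text{on }\Gamma:=\{(t,y):0\le t\le T,\ \rho(t,y)=0\}.
\end{equation}
Every bounded smooth domain that moves smoothly can be written in this way. We
fix $x\in D_0$ and set $\tau:=\inf\{t:X_t\notin D_t\}$ and
$\partial_\rho:=a\nabla\rho\cdot\nabla$.

For $h=T/m$ and $t_n=nh$ the Euler scheme is defined by $Y_0=x$ and
$$
Y_{n+1}=Y_n+h\,b(t_n,Y_n)+\sqrt h\,\sigma(t_n,Y_n)\xi_{n+1},
$$
with independent standard normal vectors $\xi_n$. Given $\lambda\in\R$, let
$$
\nu:=\inf\{n\ge0:\rho(t_n,Y_n)\le\lambda\sqrt h\},\qquad
Z_n:=\exp\Big(-h\sum_{k<n}r(t_k,Y_k)\Big).
$$
For $f_0,f,g\in C_b^\infty$ we compare
\begin{align*}
\cF&=\E[A_Tf_0(X_T);\tau>T]+\E[A_\tau g(\tau,X_\tau);\tau\le T]
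+\E\int_0^{\tau\wedge T}A_tf(t,X_t)\,dt,\\
\cF^h&=\E[Z_mf_0(Y_m);\nu>m]+\E[Z_\nu g(t_\nu,Y_\nu);\nu\le m]
+h\,\E\sum_{n<\nu\wedge m}Z_nf(t_n,Y_n).
\end{align*}

In the absence of a boundary the weak error has a full expansion in powers of
$h$, see Talay and Tubaro~\cite{TT}. With a boundary and $\lambda=0$ it is of
order $\sqrt h$ only \cite{G00,GM04}. Gobet and Menozzi~\cite{GM10} identified
the coefficient of $\sqrt h$ and showed, for $f_0=g(T,\cdot)$, that a shift of
the boundary removes it:
\begin{equation}\label{eq:GM}
\cF^h=\cF+o(\sqrt h)\quad\text{if}\quad
\lambda=c_0:=-\frac{\zeta(1/2)}{\sqrt{2\pi}}=0.5826\ldots
\end{equation}
Their shifted domain corresponds to the choice
$\rho=\operatorname{dist}(\cdot,\partial D_t)/|\sigma^\top\mathbf n|$ near the
boundary, $\mathbf n$ being the normal. Simulations suggest that the error in
\eqref{eq:GM} is of order $h$, see \cite{GM10,BA}. To our knowledge this has
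remained unproved, and no analogue of the Talay--Tubaro expansion has been
established for the stopped scheme. The following theorem settles both questions.

\begin{theorem}\label{thm:weak}
For every $\lambda\in\R$ there exist numbers $C_1,C_2,\ldots$ such that, for all $N$,
$$
\cF^h=\cF+\sum_{j=1}^{N-1}C_jh^{j/2}+O(h^{N/2}).
$$
If $\lambda=c_0$ then $C_1=0$, so that $\cF^h=\cF+O(h)$. Moreover, in this case
\begin{equation}\label{eq:TV}
\sup_{|\phi|\le1}\big|\E[Z_m\phi(Y_m);\nu>m]-\E[A_T\phi(X_T);\tau>T]\big|\le Ch,
\end{equation}
where the supremum is over Borel functions, and
\begin{equation}\label{eq:BE}
\sup_{t\le T}\big|\pr(h\nu\le t)-\pr(\tau\le t)\big|\le Ch.
\end{equation}
\end{theorem}

\begin{remark}
No compatibility between $f_0$ and $g$ is required. Survival probabilities and
barrier options whose payoff jumps at the barrier are therefore covered. On the
other hand, we assume more smoothness than \cite{GM10}, and we do not try to
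minimize it.\hfill$\diamond$
\end{remark}

\begin{remark}
Choose weights with $\sum_{i=1}^N\omega_i=1$ and $\sum_{i=1}^N\omega_ii^{-j/2}=0$
for $1\le j<N$. Then $\sum_i\omega_i\cF^{h/i}=\cF+O(h^{N/2})$. Thus Romberg
extrapolation of the stopped scheme reaches any prescribed order.\hfill$\diamond$
\end{remark}

Theorem~\ref{thm:weak} comes from a local result. Define densities by
$$
p_n^h(y)\,dy=\E[Z_n;Y_n\in dy],\qquad q_n^h(y)\,dy=\E[Z_n;Y_n\in dy,\nu>n],
$$
and let $p(t,y)$ and $q(t,y)$ be their counterparts for $(A,X,\tau)$. Let $R_z$
be the overshoot of a standard Gaussian random walk over the level $z>0$.

\begin{theorem}\label{thm:local}
There exist functions $u_j(t,y)$ and $B_j(t,y,z)$, smooth in $(t,y)$ and
vanishing for $t\le0$, with $B_j$ decreasing faster than any power of $z$ as
$z\to\infty$, such that for every $N$
$$
q_n^h(y)=p_n^h(y)+\sum_{j=0}^{N-1}h^{j/2}\big(u_j(t_n,y)+B_j(t_n,y,z)\big)
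+O(h^{N/2}),\qquad z=\frac{\rho(t_n,y)}{\sqrt h}-\lambda,
$$
uniformly in $1\le n\le m$ and in all $y$ with $z>0$. Here $u_0=q-p$ in the
domain, $B_0=0$, and $\partial_tu_1=L^*u_1$ in the domain. On $\Gamma$ one has
$$
u_1=(c_0-\lambda)\,\partial_\rho q,\qquad B_1=(\E R_z-c_0)\,\partial_\rho q.
$$
\end{theorem}

The free density $p_n^h$ has an expansion in powers of $h$, see
Proposition~\ref{prop:free}. Hence Theorem~\ref{thm:local} describes $q^h_n$ to
all orders.

Earlier results beyond the first correction concern mostly one-dimensional
random walks and straight barriers. The constant $c_0$ goes back to
Chernoff~\cite{Ch} and Siegmund~\cite{Si}, and the shift was applied to barrier
options by Broadie, Glasserman and Kou~\cite{BGK}. Howison and
Steinberg~\cite{HS} derived further terms in the Black--Scholes model by formal
matching. For walks conditioned to stay positive, expansions were obtained by
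Denisov, Tarasov and Wachtel~\cite{DTW} and by Tarasov~\cite{Ta}; see also
\cite{DTW26}. For general diffusions the order $h$ has been reached by other
schemes, for example by adding a Brownian bridge test to every step \cite{G01}.

We use the same decomposition as \cite{DTW}. In our setting it reads
\begin{equation}\label{eq:decomp}
\E[Z_n;Y_n\in dy,\nu>n]=\E[Z_n;Y_n\in dy]-\E[Z_n;Y_n\in dy,\nu\le n].
\end{equation}
The first term on the right does not feel the boundary. The second one is
generated by the behaviour of the chain close to the boundary, and outside the
domain it must coincide with the first. In \cite{DTW} the second term is
computed as an explicit convolution, and the coincidence on the negative
half-line then identifies the coefficients. For a curved boundary and variable
coefficients no such computation is available, so we let the coincidence do all
the work. At each order it gives an equation on the half-line, and this equation
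supplies the boundary value of the next coefficient. The bookkeeping follows the
boundary layer method of Vishik and Lyusternik~\cite{VL}, which
Korolyuk~\cite{Ko} has used for one-dimensional random walks.

The argument applies equally to the stationary problem, also studied in
\cite{GM10}. Assume that $b,\sigma,r,\rho,f,g$ do not depend on $t$ and that
$r\ge0$. Let $v$ solve $Lv=-f$ in $D$ with $v=g$ on $\partial D$, and put
$$
v^h(x):=\E_x\Big[Z_\nu g(Y_\nu)+h\sum_{n<\nu}Z_nf(Y_n)\Big].
$$

\begin{theorem}\label{thm:stat}
There exist $v_j\in C^\infty(\overline D)$ such that, for every $N$ and
uniformly on compact subsets of $D$,
$$
v^h=v+\sum_{j=1}^{N-1}h^{j/2}v_j+O(h^{N/2}).
$$
One has $Lv_1=0$ in $D$ and $v_1=(c_0-\lambda)\partial_\rho(v-g)$ on
$\partial D$. In particular, $v^h=v+O(h)$ if $\lambda=c_0$.
\end{theorem}

The coefficients can be computed. We do this for the leading error of the
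shifted scheme. Let $L^{(2)}$ be the square of $L$ taken with frozen coefficients.

\begin{corollary}\label{cor:second}
Assume in Theorem~\ref{thm:stat} that $\lambda=c_0$ and that
$|\sigma^\top\nabla\rho|=1$ in a neighbourhood of $\partial D$. Then
$v^h=v+hv_2+O(h^{3/2})$, where
$$
Lv_2=-\tfrac12L^{(2)}v\ \text{ in }D,\qquad
v_2=\frac{f+Lg}{4}-\frac\kappa2\,\partial_\rho(v-g)\ \text{ on }\partial D,
$$
and $\kappa=\nabla^2\rho\,(a\nabla\rho,a\nabla\rho)$.
\end{corollary}

Take, for example, Brownian motion, $r=g=0$, $f=1$, and let $\rho$ be the signed
distance near $\partial D$. Then $\kappa=0$ and $L^{(2)}v=0$. So in every
dimension and for every smooth bounded domain,
$$
\E_x[h\nu]=\E_x\tau+\frac h4+O(h^{3/2}).
$$
The rate $h$ of the shifted scheme therefore cannot be improved.

Section~\ref{sec:step} contains two lemmas on the chain near the boundary. The
two terms on the right of \eqref{eq:decomp} are expanded in
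Sections~\ref{sec:free} and~\ref{sec:main}, which gives Theorem~\ref{thm:local}.
Theorems~\ref{thm:weak} and~\ref{thm:stat} are proved in Section~\ref{sec:exp},
and Corollary~\ref{cor:second} in Section~\ref{sec:explicit}.

\section{Approximation of the chain near the boundary}\label{sec:step}
From now on $\eps=\sqrt h$ is small. We write $\varphi_a$ for the centred normal
density with covariance $a$, and $\varphi$ for the standard one on $\R$.

Seen on the scale $\eps$, the distance to the boundary is close to a standard
Gaussian walk $S_k$. For $z>0$ let $\eta=\min\{k:z+S_k\le0\}$, so that
$R_z=-(z+S_\eta)$ in law. It is known \cite{Si,CP} that the ladder height $H$ of
this walk has mean $1/\sqrt2$ and that
\begin{equation}\label{eq:overshoot}
\E R_z\to c_0,\qquad \E R_z^2\to c_0^2+\tfrac14\qquad\text{as }z\to\infty.
\end{equation}
For functions on $(0,\infty)$ set
$$
\cW F(z)=\int_0^\infty F(z')\varphi(z'-z)\,dz',\qquad
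\|F\|_K=\sup_{z>0}(1+z)^K|F(z)|.
$$
Put also $V(z)=z+\E R_z$ and $B_*(z)=\E R_z-c_0$.

\begin{lemma}\label{lem:half}
If $\|F\|_K<\infty$ for all $K$, then the equation $(I-\cW)G=F$ has exactly one
bounded solution. It has the form $G=\gamma+B$, where
$$
\gamma=2\int_0^\infty F(z)V(z)\,dz,\qquad \|B\|_K\le C_K\|F\|_{K+2},\quad K\ge1.
$$
Furthermore, $(I-\cW)V=0$ and $\|B_*\|_K<\infty$ for all $K$.
\end{lemma}
\begin{proof}
Uniqueness holds because $\eta$ is finite. Let $U$ be the renewal measure of
$H$, with its atom at zero. Splitting the path at its minimum, we get
$$
G(z):=\E\sum_{k<\eta}F(z+S_k)=\int_{[0,z)}F_1(z-s)\,U(ds),\qquad
F_1(z):=\int_{[0,\infty)}F(z+s)\,U(ds).
$$
Since $U[s,s+1]$ is bounded, $\|F_1\|_{K+1}\le C\|F\|_{K+2}$. The variable $H$
has a density and exponential moments. By Stone's decomposition
\cite[Sections VI.1 and VII.2]{As}, the total variation of the measure
$U(ds)-ds/\E H$ then has a finite exponential moment. Consequently,
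$$
\Big|G(z)-\frac1{\E H}\int_0^\infty F_1(s)\,ds\Big|
\le C\|F_1\|_{K+1}(1+z)^{-K}.
$$
The Markov property gives $(I-\cW)G=F$. By Wald's identity $V(z)=U[0,z)\,\E H$,
and this yields the formula for $\gamma$.

Finally, take $F(z)=\E(z+S_1)^-=-(I-\cW)z$. Then $G(z)=\E R_z$, and the last
claims follow from \eqref{eq:overshoot}.
\end{proof}

Fix $\delta\in(0,1/2)$ such that $\rho(0,x)>2\delta$ and $\nabla\rho\neq0$ on
$\{0\le t\le T,\,|\rho|\le2\delta\}$. Let $\chi$ be a smooth function of $\rho$
which equals $1$ for $|\rho|\le\delta/2$ and $0$ for $|\rho|\ge\delta$. We shall
use three classes of functions, all defined for $t\le T$ and vanishing for $t\le0$.
\begin{itemize}
\item $\cA$ consists of smooth functions $u(t,y)$ that vanish for large $|y|$.
\item $\cM$ consists of functions $F(t,y,z)$, Borel in $z\in\R$ and smooth in
$(t,y)$, that vanish for $|\rho(t,y)|\ge\delta$. Every derivative in $(t,y)$ is
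required to be $O((1+z)^{-K})$ on $\{z>0\}$ for all $K$, and $O((1+|z|)^K)$ on
$\{z\le0\}$ for some $K$, uniformly in $(t,y)$.
\item $\cS$ consists of the $F\in\cM$ that vanish for $z\le0$. We identify them
with their restrictions to $z>0$.
\end{itemize}
We abbreviate
$$
[F](t,y):=F\big(t,y,\rho(t,y)/\eps-\lambda\big).
$$

Consider an operator of the form
\begin{equation}\label{eq:T}
\cT u(t,y)=\int_{\R^d}k(\eps,t,y,w)\,u(t-h,y+\eps w)\,dw,
\end{equation}
where $k(0,t,y,w)=\varphi_{a(t,y)}(w)$ and each derivative of $k$ is bounded by
$Ce^{-|w|^2/C}$. Then
$$
\cT[F](t,y)=\int k(\eps,t,y,w)\,F(t-h,y+\eps w,z+\Lambda)\,dw,
$$
where $z=\rho(t,y)/\eps-\lambda$ and
$\Lambda=\big(\rho(t-h,y+\eps w)-\rho(t,y)\big)/\eps$. In the next lemma we treat
$z$ as an independent variable.

\begin{lemma}\label{lem:twoscale}
For $F\in\cM$ and every $N$, uniformly in $t\le T$, $y\in\R^d$ and $z>0$,
$$
\int k\,F(t-h,y+\eps w,z+\Lambda)\,dw=\sum_{j<N}\eps^j\cK_jF(t,y,z)+O(\eps^N).
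$$
Here $\cK_jF$ is a finite sum of terms
$\int G(t,y,s)\,\partial^\alpha_{t,y}F(t,y,z+s)\,ds$, with smooth kernels $G$
which do not depend on $F$ and have Gaussian bounds in $s$ together with their
derivatives. In particular, the restriction of $\cK_jF$ to $z>0$ belongs to
$\cS$. Moreover,
$$
\cK_0F(t,y,z)=\int F(t,y,z+s)\,\varphi_{|\sigma^\top\nabla\rho|^2}(s)\,ds.
$$
\end{lemma}
\begin{proof}
We expand $F$ in its first two arguments around $(t,y)$ and keep the third one
fixed. Since $z>0$ and $|\Lambda|\le C(1+|w|)$, the remainder is at most
$C\eps^N$ times a power of $1+|w|$, and it contributes $O(\eps^N)$. We are left
with the integrals
$$
\int k\,w^\beta\,\partial^\alpha_{t,y}F(t,y,z+\Lambda)\,dw,
$$
which vanish unless $t\ge0$ and $|\rho(t,y)|\le\delta$. A smooth cut-off
restricting $\eps w$ to a small fixed ball changes them by $O(\eps^N)$.

With $\nabla\rho=\nabla\rho(t,y)$, define
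$$
\Theta_h(e)=e+\frac{\nabla\rho}{|\nabla\rho|^2}
\big(\rho(t-h,y+e)-\rho(t,y)-\nabla\rho\cdot e\big).
$$
We have $\Theta_0(0)=0$ and $D\Theta_0(0)=I$. So for small $h$ the map
$\Theta_h$ is a diffeomorphism on a small ball, and it depends smoothly on
$(h,t,y)$. Substitute $w'=\eps^{-1}\Theta_{\eps^2}(\eps w)$. Then
$\Lambda=\nabla\rho\cdot w'$.

The inverse map $w=\eps^{-1}\Theta_{\eps^2}^{-1}(\eps w')$ is smooth up to
$\eps=0$, where it is the identity. Its derivatives grow at most polynomially in
$w'$, and $|w|\ge|w'|/2-1$. Thus our integral takes the form
$$
\int\widetilde k(\eps,t,y,w')\,
\partial^\alpha_{t,y}F(t,y,z+\nabla\rho\cdot w')\,dw',
$$
where all derivatives of $\widetilde k$ have Gaussian bounds and
$\widetilde k=(w')^\beta\varphi_a(w')$ at $\eps=0$. It remains to apply Taylor's
formula in $\eps$ to $\widetilde k$ and to integrate over the directions
orthogonal to $\nabla\rho$.
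\end{proof}

\section{Asymptotic expansions for $\E[Z_n;Y_n\in dy]$}\label{sec:free}
Expansions for the density of the Euler scheme are known, see \cite{BT,KM,Gu}.
We need one that allows time-dependent coefficients and is uniform as
$t\downarrow0$ away from $x$, and so we include a proof.

Let
$$
K_{t,s}\phi(y)=e^{-sr(t,y)}\,\E\phi\big(y+sb(t,y)+\sqrt s\,\sigma(t,y)\xi_1\big),
\qquad P_n=K_{t_n,h}.
$$
The operator $K_{t,s}$ has the symbol $e^{s\psi}$, where
$\psi=-\frac12a\theta\cdot\theta+\mathrm i\,b\cdot\theta-r$ is the symbol of $L$.
By ellipticity, the symbols $s^{l/2}e^{s\psi}$, $0<s\le T$, form a bounded subset
of the class $S^{-l}_{1,0}$ for every $l\ge0$.

We use two classical facts, see \cite[Chapters 3 and 7]{Ku}. First, a bounded
subset of $S^l_{1,0}$ gives uniformly bounded operators from $H^{k+l}$ to $H^k$.
Second, the evolution operators $Q_{t,t'}$ of $L$ satisfy
$\|Q_{t,t'}\|_{H^k\to H^{k+l}}\le C(t'-t)^{-l/2}$ for $l=0,1$. Both hold for all
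$k\in\mathbb Z$.

\begin{lemma}\label{lem:smooth}
For all integers $k$, $l\ge0$ and $0\le n<n'\le m$,
$$
\|P_n\cdots P_{n'-1}\|_{H^k\to H^{k+l}}\le C_{k,l}(t_{n'}-t_n)^{-l/2}.
$$
By duality the same bound holds for the adjoint operator.
\end{lemma}
\begin{proof}
Let $\bar t$ be the first grid point after $t$. Starting from
$\phi(t_{n'})=\phi_0$, define $\phi(t)=K_{t,\bar t-t}\phi(\bar t)$ for
$t<t_{n'}$. This function is continuous and
$\phi(t_n)=P_n\cdots P_{n'-1}\phi_0$. Between grid points,
$(\partial_t+L)\phi(t)=M_t\phi(\bar t)$, where $M_t$ has the symbol
$$
\Big(\partial_t+(\mathrm i\,a\theta+b)\cdot\nabla_y
+\tfrac12\operatorname{tr}(a\nabla_y^2)\Big)e^{s\psi}\Big|_{s=\bar t-t}.
$$
This symbol is bounded in $S^1_{1,0}$, and after multiplication by
$(\bar t-t)^{1/2}$ it is bounded in $S^0_{1,0}$. Duhamel's formula reads
$$
\phi(t_n)=Q_{t_n,t_{n'}}\phi_0-\int_{t_n}^{t_{n'}}Q_{t_n,t}M_t\phi(\bar t)\,dt.
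$$
It implies that
\begin{align*}
\|\phi(t_n)\|_{H^k}&\le C\|\phi_0\|_{H^k}
+C\int_{t_n}^{t_{n'}}\frac{\|\phi(\bar t)\|_{H^k}}{\sqrt{t-t_n}}\,dt,\\
\|\phi(t_n)\|_{H^{k+1}}&\le \frac{C\|\phi_0\|_{H^k}}{\sqrt{t_{n'}-t_n}}
+C\int_{t_n}^{t_{n'-1}}\frac{\|\phi(\bar t)\|_{H^{k+1}}}{\sqrt{t-t_n}}\,dt.
\end{align*}
In the second line we used the $S^0_{1,0}$ bound on the last time step, whose
contribution is then at most $C\|\phi_0\|_{H^k}$. Gronwall's lemma for weakly
singular kernels gives the claim for $l=0,1$.

Let $l\ge2$. If $n'-n\ge l$, we cut the product into $l$ blocks of comparable
length. Otherwise we apply the $S^{-l}_{1,0}$ bound to one of the factors.
\end{proof}

In the rest of this section and in the next one,
$\cT u(t)=K_{t-h,h}^*u(t-h)$. This operator has the form \eqref{eq:T} with
$k=e^{-hr}\varphi_a(w+\eps b)$, the coefficients being evaluated at
$(t-h,y+\eps w)$. Since $k>0$ and $\partial_\eps k|_{\eps=0}$ is odd in $w$,
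\begin{equation}\label{eq:stab}
\|P_n^*\phi\|_\infty\le(1+Ch)\|\phi\|_\infty.
\end{equation}
Taylor's formula in $h$, applied to $u(t-h)$ and to the symbol, gives
\begin{equation}\label{eq:taylor}
u-\cT u=\sum_{j=1}^Nh^j\cH_ju+O(h^{N+1}),\qquad\cH_1=\partial_t-L^*.
\end{equation}
Here the $\cH_j$ are differential operators in $(t,y)$ with coefficients in
$C_b^\infty$. The $H^k$ norm of the remainder is controlled by the $H^{k+2N+2}$
norms of $u$ and its first $N+1$ time derivatives on $[t-h,t]$.

\begin{proposition}\label{prop:free}
There exist distributions $p^{(0)}=p,p^{(1)},p^{(2)},\ldots$ such that the
remainder
$$
\Delta_{n,N}=p_n^h-\sum_{j<N}h^jp^{(j)}(t_n)
$$
has the following properties.
\begin{itemize}
\item[(1)] For every $N$ there is $k$ such that
$\|\Delta_{n,N}\|_{H^{-k}}\le Ch^N$ for $0\le n\le m$. Each time derivative of
$p^{(j)}$ is continuous on $[0,T]$ with values in some Sobolev space.
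\item[(2)] After extension by zero to $t<0$, each $p^{(j)}$ is smooth outside
the point $(0,x)$. Moreover, $\Delta_{n,N}(y)=O(h^N)$ uniformly for $(t_n,y)$ in
any compact set not containing $(0,x)$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $p^{(0)}(t)=Q_{0,t}^*\delta_x$, and define $p^{(j)}$ recursively by
$$
\cH_1p^{(j)}=-\sum_{i<j}\cH_{j-i+1}p^{(i)},\qquad p^{(j)}(0)=0.
$$
Since $\delta_x\in H^{-d}$, the regularity in time follows from Duhamel's formula
and from the equations. We have $p^h_{n+1}=P_n^*p^h_n$ and $\Delta_{0,N}=0$. By
\eqref{eq:taylor}, $\Delta_{n+1,N}-P_n^*\Delta_{n,N}=O(h^{N+1})$ in some
$H^{-k}$. So (1) follows from Lemma~\ref{lem:smooth} with $l=0$.

The equations show that all time derivatives of $p^{(j)}$ at $t=0$ are supported
at $x$. Hence the extensions by zero satisfy the same equations outside $(0,x)$.
They are smooth there by induction, because $\cH_1$ is hypoelliptic.

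Let $\omega(t,y)$ be smooth, with compact support not containing $(0,x)$. We
claim that $\omega(t_n,\cdot)p_n^h$ is bounded in every $H^M$. If $t_n$ is
bounded away from zero, this is Lemma~\ref{lem:smooth}. For small $t_n$ the
function $\omega(t_n,\cdot)$ vanishes in a fixed ball around $x$. The Burkholder
and Markov inequalities then give, for every $K$,
$$
\|\omega p_n^h\|_{H^{-d}}\le C\|\omega p_n^h\|_{L^1}\le C_Kt_n^K.
$$
By Lemma~\ref{lem:smooth}, $\|\omega p_n^h\|_{H^{2M+d}}\le Ct_n^{-M-d}$.
Interpolation between these two bounds proves the claim.

Thus $\omega\Delta_{n,N+1}$ is bounded in every $H^M$, and it is $O(h^{N+1})$ in
$H^{-k}$. Interpolating again, with $M$ large, we see that it is $O(h^N)$ in
$H^d\subset L^\infty$. This gives (2).
\end{proof}

\section{Asymptotic expansion for $\E[Z_n;Y_n\in dy,\nu\le n]$}\label{sec:main}
This section contains the proof of Theorem~\ref{thm:local}. Let
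$D^h=\{(t,y):\rho(t,y)>\lambda\eps\}$, which is the set where $z>0$. We define
the defect of a function $u$ by
$$
\cR u:=u-\cT(u\ind_{D^h}).
$$
It is always evaluated at points $(t_n,y)\in D^h$ with $1\le n\le m$. By the
Markov property, $\cR q^h=0$ and $p^h=\cT p^h$.

The density $p^h-q^h$ of the last term in \eqref{eq:decomp} is invariant under
$\cT$ on $D^h$, and it equals $p^h$ outside $D^h$. We look for an approximation
$-U$ to it on $D^h$. The function equal to $-U$ inside and to $p^h$ outside is
almost invariant precisely when $\cR(p^h+U)$ is small.

We say that a family of functions $E^h$ on $D^h$ \emph{has order $j$} if there
exist $F_i\in\cS$ and $e_i\in\cA$, independent of $h$, such that for every $N$
\begin{equation}\label{eq:order}
E^h=\sum_{j\le i<N}\eps^i[F_i]+\sum_{j+2\le i<N}\eps^ie_i+O(\eps^N)
\end{equation}
uniformly. Notice that in this case $E^h=O(\eps^j)$.

\begin{lemma}\label{lem:defect}
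\leavevmode
\begin{itemize}
\item[(1)] If $u\in\cA$ and $B\in\cS$, then $\cR(u+[B])$ has order $0$, with
$e_2=\cH_1u$, $e_3=0$, and $F_0=(I-\cW)(u+B)$ on $\Gamma$.
\item[(2)] $\cR p^h$ has order $0$, with all $e_i=0$ and $F_0=(I-\cW)p$ on $\Gamma$.
\item[(3)] Let $E^h$ have order $j$. If $F_j=0$ on $\Gamma$ and $e_{j+2}=0$ on
$\{\rho\ge0\}$, then $E^h$ has order $j+1$.
\end{itemize}
Here $\cW$ acts in the variable $z$, in which $u$ and $p$ are constant.
\end{lemma}
\begin{proof}
We write
$$
\cR(u+[B])=(u-\cT u)+\cT(u\ind_{z\le0})+[B]-\cT[B].
$$
The first term is expanded by \eqref{eq:taylor} and the Sobolev embedding. The
function $(1-\chi)u\ind_{z\le0}$ is supported at a positive distance from $D^h$,
so its contribution is $O(\eps^N)$ for all $N$. Both $\chi u\ind_{z\le0}$ and $B$
belong to $\cM$, and we apply Lemma~\ref{lem:twoscale} to them. By
\eqref{eq:norm}, on $\Gamma$ the operator $\cK_0$ is the convolution with
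$\varphi$. Since $\int_{-\infty}^0\varphi(z'-z)\,dz'=(I-\cW)1$, we obtain (1).

Next, $\cR p^h=\cT(p^h\ind_{z\le0})$. The total mass of $p_n^h$ is bounded, so we
may again insert the factor $\chi$. By Proposition~\ref{prop:free},
$\chi p^h=\sum_{i<N}h^i\chi p^{(i)}+O(h^N)$ with $\chi p^{(i)}\in\cA$. Now (2)
follows from \eqref{eq:stab} and Lemma~\ref{lem:twoscale}.

In (3) we have $F_j=\rho F'$ with $F'\in\cS$, because $\nabla\rho\ne0$ on the
support of $F_j$. Hence $[F_j]=\eps[(z+\lambda)F']$. The function $e_{j+2}$
vanishes to infinite order on $\Gamma$, and $\rho>\lambda\eps$ on $D^h$.
Therefore $e_{j+2}=O(\eps^N)$ on $D^h$ for all $N$.
\end{proof}

We now construct $u_j\in\cA$ and $B_j\in\cS$ such that, with
$$
U_j:=\sum_{i<j}\eps^i\big(u_i+[B_i]\big),
$$
the defect $\cR(p^h+U_j)$ has order $j$. For $j=0$ this is
Lemma~\ref{lem:defect}(2). Suppose that it holds for some $j$, and let $F_j$ and
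$e_{j+2}$ be the leading terms in \eqref{eq:order}.

First we choose $\gamma_j\in\cA$ and $B_j\in\cS$ with
\begin{equation}\label{eq:cell}
(I-\cW)(\gamma_j+B_j)=-F_j\quad\text{on }\Gamma.
\end{equation}
Such a pair is obtained by applying Lemma~\ref{lem:half} to $-F_j(t,y,\cdot)$ at
every point $(t,y)$. The solution operator is linear and bounded in the norms of
that lemma, so it commutes with the derivatives in $(t,y)$. Any other pair
satisfying \eqref{eq:cell} would serve equally well.

Then we solve the Dirichlet problem
\begin{equation}\label{eq:outer}
\cH_1u_j=-e_{j+2}\ \text{ in }\{\rho>0\},\qquad
u_j=\gamma_j\ \text{ on }\Gamma,\qquad u_j(0,\cdot)=0.
\end{equation}
A smooth change of variables makes the domain a cylinder. The data vanish to
infinite order at $t=0$, so all compatibility conditions hold. By
\cite[Theorem IV.5.2]{LSU}, the solution is smooth up to the boundary and
vanishes to infinite order at $t=0$. We extend it to an element of $\cA$.

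By Lemma~\ref{lem:defect}(1), the function
$$
\cR(p^h+U_{j+1})=\cR(p^h+U_j)+\eps^j\cR(u_j+[B_j])
$$
has order $j$. In view of \eqref{eq:cell} and \eqref{eq:outer}, its leading terms
satisfy the conditions of Lemma~\ref{lem:defect}(3). So it has order $j+1$, and
the construction is complete.

To estimate the error, put $d_n=q_n^h-(p_n^h+U_{N+2}(t_n,\cdot))\ind_{D^h}$. Then
$d_0=0$, every $d_n$ vanishes outside $D^h$, and
$$
d_n=P_{n-1}^*d_{n-1}+O(\eps^{N+2})\quad\text{on }D^h.
$$
Using \eqref{eq:stab}, we conclude that $\|d_n\|_\infty\le Cm\eps^{N+2}=O(\eps^N)$.
This is the expansion claimed in Theorem~\ref{thm:local}.

It remains to identify the first two terms. For $j=0$ we have $e_2=0$, and
\eqref{eq:cell} holds with $\gamma_0=-\chi p$ and $B_0=0$. Thus $p+u_0$ is the
fundamental solution of the Dirichlet problem, that is, $p+u_0=q$ in the domain.

Since $p+u_0$ vanishes on $\Gamma$, we can write $\chi(p+u_0)=\rho\mu$ with
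$\mu\in\cA$. By \eqref{eq:norm}, $\mu=\partial_\rho q$ on $\Gamma$. As
$\rho=\eps(z+\lambda)$, the proof of Lemma~\ref{lem:defect} shows that
$$
\cR(p^h+u_0)=\eps\,\cT[\mu(z+\lambda)\ind_{z\le0}]+\text{terms of order }2.
$$
Therefore $e_3=0$, and on $\Gamma$ we have
$$
F_1=\mu\int_{-\infty}^0(z'+\lambda)\varphi(z'-z)\,dz'=\mu\,(I-\cW)(z+\lambda).
$$
Recall that $(I-\cW)V=0$ and $V-(z+\lambda)=c_0-\lambda+B_*$. So \eqref{eq:cell}
holds with $\gamma_1=(c_0-\lambda)\mu$ and $B_1=\mu B_*$. This finishes the proof
of Theorem~\ref{thm:local}.

\section{Expansions for expectations}\label{sec:exp}
\begin{lemma}\label{lem:integrate}
For every $\phi\in C_b^\infty$ there exist $I_j\in C^\infty[0,T]$ such that,
uniformly in $0\le n\le m$,
$$
\E[Z_n\phi(t_n,Y_n);\nu>n]=\sum_{j<N}\eps^jI_j(t_n)+O(\eps^N).
$$
Moreover, $I_0(t)=\E[A_t\phi(t,X_t);\tau>t]$ and
$I_1(t)=\int_{D_t}u_1\phi\,dy$.
\end{lemma}
\begin{proof}
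We integrate the expansion from Theorem~\ref{thm:local} against $\phi$. Let
$\omega(t,y)$ be a smooth cut-off which equals $1$ near $(0,x)$ and is supported
in $\{\rho>\delta\}$. The integral of $p^h_n\omega\phi$ is expanded by part (1)
of Proposition~\ref{prop:free}, and in $p_n^h(1-\omega)\phi$ we use part (2).
What remains are integrals of two kinds.

The first kind is $\int_{\rho>\lambda\eps}u\,dy$ with a smooth $u$. This is a
smooth function of $(t,\eps)$. The second kind is $\int[B]\phi\,dy$ with
$B\in\cS$. By the coarea formula it equals
$$
\eps\int_0^\infty\widetilde B\big(t,\eps(z+\lambda),z\big)\,dz,\qquad
\widetilde B(t,s,z)=\int_{\rho(t,\cdot)=s}
\frac{B(t,y,z)\phi(t,y)}{|\nabla\rho|}\,dS(y).
$$
The function $\widetilde B$ is smooth in $(t,s)$, and its derivatives decrease
rapidly in $z$. Taylor's formula now gives the expansion.

Since $B_0=0$, integrals of the second kind contribute only $O(\eps^2)$. Since
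$p+u_0=0$ on $\Gamma$, the same is true for the change of the region of
integration from $\{\rho>0\}$ to $\{\rho>\lambda\eps\}$. This gives $I_0$ and $I_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Taylor's formula there are $g_i\in C_b^\infty$, with $g_0=(\partial_t+L)g$,
such that
$$
P_ng(t_{n+1},\cdot)-g(t_n,\cdot)=h\sum_{i<N}h^ig_i(t_n,\cdot)+O(h^{N+1}).
$$
Applying optional stopping to $Z_ng(t_n,Y_n)$ at time $\nu\wedge m$, we obtain
\begin{align*}
\cF^h=g(0,x)&+\E\big[Z_m\big(f_0(Y_m)-g(T,Y_m)\big);\nu>m\big]\\
&+h\sum_{n<m}\E\Big[Z_n\Big(f+\sum_{i<N}h^ig_i\Big)(t_n,Y_n);\nu>n\Big]+O(h^N).
\end{align*}
We expand each expectation by Lemma~\ref{lem:integrate}. The resulting sums
$h\sum_{n<m}I_j(t_n)$ have expansions in integer powers of $h$ by the
Euler--Maclaurin formula. The constant term is $\cF$, by It\^o's formula, and
$$
C_1=\int_{D_T}u_1(T,y)\big(f_0(y)-g(T,y)\big)\,dy
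+\int_0^T\!\!\int_{D_t}u_1(f+g_0)\,dy\,dt.
$$

Now let $\lambda=c_0$. Then $u_1=0$ in the domain, and so $C_1=0$. By
Theorem~\ref{thm:local} and Proposition~\ref{prop:free},
$$
q_m^h=q(T,\cdot)+\eps[B_1]+O(h)\quad\text{on }\{\rho(T,\cdot)>c_0\eps\}.
$$
The integral of $|[B_1]|$ is $O(\eps)$. The strip $\{0<\rho(T,\cdot)\le c_0\eps\}$
has measure $O(\eps)$, and $q=O(\eps)$ there. This proves \eqref{eq:TV}.

Finally, Lemma~\ref{lem:integrate} with $r=0$ and $\phi=1$ gives \eqref{eq:BE} at
the grid points. It also shows that $\pr(\tau>t)$ is smooth on $[0,T]$, which
extends the bound to all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
We drop the time variable from $\cA$, $\cM$ and $\cS$, and take $\cT=P_0$. This
operator has the form \eqref{eq:T} with $k=e^{-hr(y)}\varphi_{a(y)}(w-\eps b(y))$.
It satisfies \eqref{eq:taylor} with $\cH_1=-L$ and $\cH_2=-\frac12L^{(2)}$. Parts
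(1) and (3) of Lemma~\ref{lem:defect} hold with the same proofs.

The function $v^h-g$ vanishes outside $D^h$, and on $D^h$
$$
\cR(v^h-g)=hf+\cT g-g.
$$
The right-hand side has order $0$, with all $F_i=0$ and $e_2=f+Lg$ near
$\overline D$. We repeat the construction of Section~\ref{sec:main}, with
$\cR U_j-(hf+\cT g-g)$ in place of $\cR(p^h+U_j)$. Now \eqref{eq:outer} is an
elliptic Dirichlet problem. It has a unique smooth solution because $r\ge0$.

The first step gives $u_0=v-g$ and $B_0=0$. As before, the second step gives
$Lu_1=0$, with $u_1=(c_0-\lambda)\partial_\rho(v-g)$ and
$B_1=B_*\partial_\rho(v-g)$ on $\partial D$.

The error $d=(v^h-g-U_{N+2})\ind_{D^h}$ satisfies $d=\cT d+O(\eps^{N+2})$ on
$D^h$. Hence $|d(x)|\le C\eps^{N+2}\E_x\nu$. Let $\phi\in C_b^\infty$ be equal to
$e^{My_1}$ near $\overline D$. For large $M$ and small $h$ one has
$\E_y\phi(Y_1)-\phi(y)\ge h/C$ on $D^h$. Optional stopping then yields
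$\E_x\nu\le C/h$, and so $d=O(\eps^N)$. On compact subsets of $D$ the terms
$[B_j]$ are smaller than any power of $\eps$. The theorem follows with $v_j=u_j$.
\end{proof}

\section{Explicit expression for $v_2$: proof of Corollary~\ref{cor:second}}
\label{sec:explicit}
Here $\lambda=c_0$, so we may take $u_1=0$. The terms of order $h^2$ in
\eqref{eq:taylor} give the equation $Lv_2=-\frac12L^{(2)}v$. We have to find the
boundary value $\gamma_2$ from \eqref{eq:cell}. All computations take place near
$\partial D$, where $\chi=1$. Set
$$
\bar z=z+c_0=\rho/\eps,\qquad \widehat f=f+Lg,\qquad
\beta=b\cdot\nabla\rho+\tfrac12\operatorname{tr}(a\nabla^2\rho).
$$
Since $\partial_\rho\rho=1$, we can write
$$
v-g=\mu_1\rho+\mu_2\rho^2+\mu_3\rho^3
$$
with smooth $\mu_i$ and $\partial_\rho\mu_1=\partial_\rho\mu_2=0$. On
$\partial D$ we have $\mu_1=\partial_\rho(v-g)$, and the equation
$L(v-g)=-\widehat f$ becomes
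\begin{equation}\label{eq:mu2}
\mu_2=-\widehat f-\beta\mu_1.
\end{equation}

We first compute $\cK_1$. In one step the variable $z$ changes by
$$
s+\eps\Big(b\cdot\nabla\rho+\tfrac12\nabla^2\rho\,(\sigma\xi_1,\sigma\xi_1)\Big)
+O\big(\eps^2(1+|\xi_1|)^3\big),
$$
where $s=\nabla\rho\cdot\sigma\xi_1$ is standard normal. Given $s$, the vector
$\sigma\xi_1$ has mean $s\,a\nabla\rho$ and covariance
$a-a\nabla\rho\otimes a\nabla\rho$. So the coefficient of $\eps$ above has
conditional mean $\beta+\frac\kappa2(s^2-1)$, while
$\nabla\mu_1\cdot\sigma\xi_1$ has conditional mean $s\,\partial_\rho\mu_1=0$. For
smooth compactly supported $G$, Taylor's formula and an integration by parts give
$$
\cK_1(\mu_1G)(z)=\mu_1\int G(z+s)\Big(\beta s+\frac\kappa2(s^3-3s)\Big)\varphi(s)\,ds.
$$
By Lemma~\ref{lem:twoscale} the left-hand side is the convolution of $G$ with a
fixed kernel. Hence the formula holds for all admissible $G$.

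Take $B_1=\mu_1B_*$, with $B_*=0$ for $z\le0$. The boundary layer part of the
defect is
$$
\cT\big((v-g)\ind_{z\le0}\big)+\eps[B_1]-\eps\cT[B_1].
$$
Its term of order $\eps$ is $\mu_1(I-\cW)V=0$. Since
$\bar z\ind_{z\le0}-B_*=\bar z-V\ind_{z>0}$, its term of order $\eps^2$ is
$$
F_2=\mu_1\Big(\beta-\beta G_1-\frac\kappa2G_2\Big)
+\mu_2\big(1+(I-\cW)\bar z^2\big),
$$
where
$$
G_i(z)=\int_0^\infty V(z')J_i(z'-z)\,dz',\qquad
J_1(s)=s\varphi(s),\quad J_2(s)=(s^3-3s)\varphi(s).
$$
Using \eqref{eq:mu2}, we get on $\partial D$
$$
-F_2=\widehat f\,\big(1+(I-\cW)\bar z^2\big)
+\beta\mu_1\big(G_1+(I-\cW)\bar z^2\big)+\frac\kappa2\mu_1G_2.
$$
For each of the three summands we determine the limit at infinity of the bounded
solution given by Lemma~\ref{lem:half}.

The first bracket equals $\int_{-\infty}^0(z'+c_0)^2\varphi(z'-z)\,dz'$. The
corresponding solution is $\E(c_0-R_z)^2$, which tends to $1/4$ by
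\eqref{eq:overshoot}.

From $\cW V=V$ we obtain $G_1=-(I-\cW)(\bar zV)$. So the solution for the second
bracket is $\bar z^2-\bar zV=-\bar zB_*$, which tends to $0$.

For $G_2$ the limit equals $2\int_0^\infty G_2V\,dz$. The kernel $J_2$ is odd,
and so the square $(0,M)^2$ contributes nothing to the double integral
$\int_0^MG_2V\,dz$. In the remaining part we may replace $V$ by $\bar z$, at a
cost $o(1)$ as $M\to\infty$. With $\overline M=M+c_0$ this gives
\begin{align*}
\int_0^MG_2V\,dz
&=\int_0^\infty J_2(s)\int_{\overline M-s}^{\overline M}u(u+s)\,du\,ds+o(1)\\
&=\int_0^\infty J_2(s)\Big(s\overline M^2-\frac{s^3}6\Big)ds+o(1)=-\frac12+o(1),
\end{align*}
because $\int_0^\infty sJ_2(s)\,ds=0$ and $\int_0^\infty s^3J_2(s)\,ds=3$. The
third limit is therefore $-1$.

Adding the three contributions, we arrive at
$\gamma_2=\widehat f/4-\kappa\mu_1/2$, and the corollary is proved.

\end{document}
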